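\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\EF}{\mathcal{E}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Exact Quantization at Finite Fields and the Breakdown of the Hall Effect as a Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for infinitely many interacting electrons the breakdown of the quantum Hall effect can be a phase transition at a \emph{non-zero} electric field. Any gapped, translation invariant Hall insulator on a lattice can be coupled to a trivial band insulator so that the current reached by slow switching is \emph{exactly} linear, and free of dissipation, in a whole disc of fields. The coupling has short range, may be arbitrarily weak, and does not depend on the field. The Hall conductance is then constant up to a finite critical field, where it is not analytic. For the Harper model the coupling decays exponentially. We also show that non-interacting electrons, with or without disorder, and finite systems behave in the opposite way. There a non-zero Chern number forces the stationary Hall state to break down at zero field, for all directions of the field outside a set of capacity zero. No genericity is assumed.
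\end{abstract}

\section{Introduction}

Can the Hall conductance of a lattice system keep its quantized value, exactly, until the electric field reaches a critical strength, and only then give way?

Avron and Kons \cite{AK} examined this question for non-interacting electrons and for finite systems. They proved that at fixed scaled time the response is analytic in the field, apart from an essential singularity at zero. For long times they argued, from the no-crossing rule, that the Chern numbers of Floquet states generically disappear as soon as the field is turned on. They left open whether infinitely many interacting electrons could have a transition at a non-zero field.

Much has been learned about such systems since. With a gap and a unique ground state the Hall conductance is quantized \cite{HM,KS}. The adiabatic theorem holds uniformly in the volume \cite{BDF}, and a weak uniform field produces an almost stationary state \cite{Teufel}. The absence of power corrections to Kubo's formula, due to Klein and Seiler \cite{KlS}, has been extended to large systems \cite{BDFL} and to uniform fields \cite{MM,WMMMT}. In related problems the errors are known to be stretched exponentials \cite{YL,BMY}. All these results leave a remainder. It is usually attributed to Zener tunneling: however weak the field, it pays for a particle-hole pair if the two are far enough apart.

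Two ways to remove the remainder are known. In the continuum, Galilean invariance does it \cite{Kohn}, but it does so at all fields and gives no breakdown. On a lattice one can add Kato's counterterm \cite{Kato,DR,Berry}, or otherwise tune the Hamiltonian to the rate of driving \cite{CMC,MC,CJS}. This gives a different model for each value of the field, and so says nothing about the response curve of any one system.

We find that the answer to the question is yes. Every gapped, translation invariant Hall insulator can be completed to one fixed short range system whose Hall conductance has no corrections at all below a critical field. We also find that the stationary states responsible for this cannot exist in any of the models considered in \cite{AK}.

The mechanism is the following. We add a polarizable medium, made of electrons in dimers. Its polarization records the field, and we let it supply Kato's counterterm. For this to be exact we need an operator that has the polarized state as an eigenvector, with the field as its eigenvalue, for a continuum of fields. A finite matrix cannot have so many eigenvalues. The key observation is that a rapidly convergent sum of local operators on the infinite lattice can.

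The interaction we obtain is constructed for the purpose. We do not claim that the plateau survives generic perturbations, or that this is what happens in experiments. The theorem settles a question of principle: locality, a gap and a non-zero Chern number do not force any tunneling, and they allow a phase transition at a finite field.

In section \ref{sec:setting} we describe the systems and their Hall conductance. In section \ref{sec:main} we state the main theorem and deduce the phase transition. In section \ref{sec:eigen} we construct the operator with a continuum of eigenvalues, and in section \ref{sec:dimers} we use it to read the field. Section \ref{sec:proof} completes the proof, and section \ref{sec:harper} treats the Harper model. In section \ref{sec:zero} we prove breakdown at zero field for non-interacting and for finite systems.

\section{Gapped States and their Hall Conductance}\label{sec:setting}

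We consider fermions on $\mathbb{Z}^2$ with finitely many orbitals per site, in units where $e=\hbar=1$. Let $0<\alpha\le1$. An operator is \emph{$\alpha$-localized} at $x$ if it is a sum $\sum_{r\ge0}A^{(r)}$, where $A^{(r)}$ is supported within distance $r$ of $x$ and $\norm{A^{(r)}}\le Ce^{-\mu r^\alpha}$ for some $\mu>0$. A \emph{Hamiltonian of class $\alpha$} is a formal sum $H=\sum_xH_x$ of the translates of one self-adjoint, charge conserving operator that is $\alpha$-localized at the origin. Magnetic translations are allowed. Class $1$ means exponential decay.

The position operators are $X_j=\sum_xx_jn_x$, where $n_x$ is the charge at $x$. In a field $E\in\mathbb{R}^2$ the Hamiltonian is $H+E\cdot X$. The current density is the bounded operator
\begin{equation}
J_j=\rmi[H_0,X_j],\qquad j=1,2 .
\end{equation}
Commutators of localized operators with $H$ or $X_j$ are absolutely convergent sums and are again localized.

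Let $H_\Lambda$ be the sum of the local pieces of $H$ that are supported in a box $\Lambda$. Let $\gamma^\Lambda_{s,t}$ be the Heisenberg evolution in $\Lambda$ from time $s$ to time $t$, generated by $H_\Lambda$ and a field $E(t)$. We use the Lieb-Robinson bound \cite{NSY}: for local $A$, and for even $B$ supported in a finite set $S$,
\begin{equation}\label{eq:LR}
\norm{[\gamma^\Lambda_{s,t}(A),B]}\le C_A\,|S|\,\norm{B}\,
\exp\big(v|t-s|-\mu'\operatorname{dist}(S,0)^\alpha\big).
\end{equation}
Moreover, $\gamma^\Lambda_{s,t}(A)$ converges in norm as $\Lambda\uparrow\mathbb{Z}^2$. The constants do not depend on $\Lambda$. Nor do they depend on the field, since moving it into a vector potential changes neither norms nor supports.

A \emph{gapped ground state} of $H$ is a translation and gauge invariant state $\omega$ such that, for some $g>0$ and all local $A$,
\begin{equation}\label{eq:gap}
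\omega(A^*[H,A])\ge g\big(\omega(A^*A)-|\omega(A)|^2\big).
\end{equation}
The chemical potential is included in $H$. In the GNS representation \eqref{eq:gap} says that the Hamiltonian $\hat H$ annihilates the cyclic vector $\Omega$ and is at least $g$ on its orthogonal complement.

The next lemma is a form of quasi-adiabatic continuation \cite{HW,Kitaev}. It splits the action of the field on $\omega$ into local parts that create and annihilate excitations.

\begin{lemma}\label{lem:K}
Let $\omega$ be a gapped ground state of a Hamiltonian of class $1$, and let $\alpha<1$. There are charge conserving operators $K_{x,j}$, $\alpha$-localized at $x$ and translates of $K_{0,j}$, such that $K_{x,j}\Omega=0$ and
\begin{equation}\label{eq:K}
\omega([X_j,A])=\sum_x\omega([L_{x,j},A]),\qquad L_{x,j}=K_{x,j}+K_{x,j}^*,
\end{equation}
for every localized $A$.
\end{lemma}

\begin{proof}
Let $\chi$ be a real function of Gevrey class $1/\alpha$, equal to $0$ below $g/2$ and to $1$ above $g$. Define $w$ by $\int w(t)e^{\rmi\lambda t}\rmd t=\chi(\lambda)/(\rmi\lambda)$. Then $w\in L^2$, and $|w(t)|\le Ce^{-\mu|t|^\alpha}$ for $|t|\ge1$. Let $\gamma_t$ be the evolution without field and set
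\[
K_{x,j}^*=\int w(t)\,\gamma_t(J_{x,j})\,\rmd t,\qquad J_{x,j}=\rmi[H_x,X_j].
\]
By the Lieb-Robinson bound, $\gamma_t(J_{x,j})$ is supported within distance $r$ of $x$ up to an error $Ce^{v|t|-\mu r}$. Splitting the integral at $|t|=\mu r/2v$ shows that $K_{x,j}$ is $\alpha$-localized. The transform of $\bar w$ is $\chi(-\lambda)/(\rmi\lambda)$, which vanishes on the spectrum of $\hat H$. Hence $K_{x,j}\Omega=0$.

By gauge invariance it is enough to prove \eqref{eq:K} for charge conserving $A$, and by continuity we may take $A$ local. Put $\mathcal{I}(A)=\int(w+\bar w)(t)\,\gamma_t(A)\,\rmd t$. The weight is real and odd, with transform $\chi(|\lambda|)/(\rmi\lambda)$. Therefore $\Omega$ is an eigenvector of $A'=A-\rmi[H,\mathcal{I}(A)]$ and of its adjoint. It follows that $\omega([n_x,A'])=0$ for all $x$, so that $\omega([X_j,A'])=0$. The Jacobi identity, the stationarity of $\omega$ and the oddness of the weight now give
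\begin{align*}
\omega([X_j,A])&=\omega\big([X_j,\rmi[H,\mathcal{I}(A)]]\big)\\
&=-\sum_x\omega([J_{x,j},\mathcal{I}(A)])=\sum_x\omega([\mathcal{I}(J_{x,j}),A]).
\end{align*}
Since $\mathcal{I}(J_{x,j})=L_{x,j}$, this is \eqref{eq:K}.
\end{proof}

Kubo's formula for the conductivity, in the form used in \cite{WMMMT}, is
\begin{equation}\label{eq:Kubo}
\sigma_{ij}=\sum_x\omega(\rmi[L_{x,i},L_{0,j}])=\omega(\rmi[X_i,L_{0,j}]).
\end{equation}
By translation invariance the sum over $x$ can be moved to the second entry. So $\sigma_{ij}$ is antisymmetric, and it is the same for all translation covariant choices of $L$ that satisfy \eqref{eq:K}. The Hall conductance is $\sigma=\sigma_{21}$. Moving the sum in the same way shows that $\omega$ carries no current:
\begin{equation}\label{eq:Bloch}
\omega(J_j)=\sum_x\omega(\rmi[H_0,L_{x,j}])=\omega(\rmi[H,L_{0,j}])=0 .
\end{equation}

\section{Breakdown at a Non-zero Field}\label{sec:main}

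We write $E^\perp=(-E_2,E_1)$. A \emph{ramp} is a smooth function $\EF:\mathbb{R}\to\mathbb{R}^2$ that vanishes for $s\le0$ and is constant for $s\ge1$. The main result is:

\begin{thm}\label{thm:main}
Let $H$ be any Hamiltonian of class $1$ with a gapped ground state $\omega$, gap $g$ and Hall conductance $\sigma$. Fix $\alpha\in[2/3,1)$ and an integer $m\ge5$, and add $4m$ orbitals to each site. There are a constant $\kappa>0$ and a Hamiltonian $W$ of class $\alpha$ such that, for every $\Delta>0$,
\[
H^\Delta=H+\Delta W
\]
has a family of states $\omega_E$, $|E|<\kappa\Delta$, with the following properties.
\begin{enumerate}
\item $\omega_E$ is the product of $\omega$ with a product state of dimers that depends analytically on $E$. At $E=0$ it is a gapped ground state of $H^\Delta$, with gap at least $\min(g,\Delta/4)$.
\item $\omega_E$ is stationary, for all times, under $H^\Delta+E\cdot X$.
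\item The current density $J^\Delta$ of $H^\Delta$ satisfies
\begin{equation}\label{eq:exact}
\omega_E(J^\Delta)=\sigma E^\perp .
\end{equation}
\item $\omega_E$ is the state reached by slow switching. Let $\EF$ be a ramp with values in the disc $|E|<\kappa\Delta$, and let $\omega^\eta_t$ be the evolution of $\omega_0$ under $H^\Delta+\EF(\eta t)\cdot X$. For every local $A$ there is a constant $C$ such that, for small $\eta>0$ and all $t\ge1/\eta$,
\begin{equation}\label{eq:switch}
\big|\omega^\eta_t(A)-\omega_{\EF(1)}(A)\big|\le C\,\eta^{m-1}t^3 .
\end{equation}
\end{enumerate}
If $H$ describes non-interacting electrons, one can take $\alpha=1$.
\end{thm}

To draw the consequence for breakdown, fix a unit vector $e$ and a smooth switch $\theta$ that rises from $0$ to $1$ on $[0,1]$ and is constant outside. For \emph{any} field strength $\varepsilon>0$ use the ramp $\EF=\varepsilon\theta e$, and define the Hall conductance at finite field by
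\begin{equation}\label{eq:response}
\sigma(\varepsilon)=\frac1\varepsilon\,\limsup_{\eta\to0}\ \omega^\eta_{1/\eta}(e^\perp\cdot J^\Delta).
\end{equation}

\begin{cor}\label{cor:transition}
If $\sigma\ne0$ there is a critical field $\varepsilon_c$, with
\[
\kappa\Delta\le\varepsilon_c\le\norm{e^\perp\cdot J^\Delta}/|\sigma|,
\]
such that $\sigma(\varepsilon)=\sigma$ for $0<\varepsilon<\varepsilon_c$ and $\sigma(\varepsilon)$ is not analytic at $\varepsilon_c$.
\end{cor}

\begin{proof}
At $t=1/\eta$ the right side of \eqref{eq:switch} tends to zero. Since $J^\Delta$ is a norm limit of local operators, \eqref{eq:exact} gives $\sigma(\varepsilon)=\sigma$ for $\varepsilon<\kappa\Delta$. Let $(0,\varepsilon_c)$ be the largest interval on which this equality holds. The bound $|\sigma(\varepsilon)|\le\norm{e^\perp\cdot J^\Delta}/\varepsilon$ gives the upper estimate. If $\sigma(\varepsilon)$ were analytic at $\varepsilon_c$, the equality would extend beyond that point.
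\end{proof}

Remarks:
\begin{enumerate}
\item On the disc $|E|<\kappa\Delta$ there is no Joule heating, since $E\cdot\omega_E(J^\Delta)=0$. The final state does not depend on the shape of the ramp, and there is no singularity at $E=0$.
\item The same $W$ serves for all fields, directions, ramps and rates of switching. For small $\Delta$ it is an arbitrarily weak perturbation of $H$. (The gap of the added insulator is also of order $\Delta$.) For large $\Delta$ the plateau extends to fields far above $g$.
\item The value of $\sigma$ plays no role in the proof, so fractional states are covered as well.
\item The volume is infinite from the start, and slow switching takes many Bloch periods. The definition \eqref{eq:response} therefore combines the two limits that \cite{AK} singled out as possible sources of a transition. By \eqref{eq:switch}, with $m$ large, the current stays quantized for times given by any prescribed power of $1/\eta$.
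\item $W$ contains terms that involve arbitrarily many electrons, with amplitudes that decay with their diameter. We do not know if pair interactions can do the same. We also do not determine the order of the transition, or the state above $\varepsilon_c$.
\end{enumerate}

\section{An Operator with a Continuum of Eigenvalues}\label{sec:eigen}

In this section each site of $\mathbb{Z}^2$ carries the space $\mathbb{C}^{q+1}$. For $u\in\mathbb{C}^q$ let
\[
\psi_u=\ket0+\sum_{i=1}^qu_i\ket i ,
\]
and let $\nu_u$ be the product state with the normalized vector $\psi_u$ at every site. Let $B_k$ be the square $\{0,\dots,2^k-1\}^2$.

\begin{prop}\label{prop:eigen}
Let $f$ be holomorphic near the ball $|u|\le2\rho$, with $f(0)=0$. There are operators $O_k$, $k\ge0$, supported in $B_k$, with
\begin{equation}\label{eq:Ok}
O_k\ket{0\cdots0}=0,\qquad\norm{O_k}\le C\exp(-c\,2^{3k/2}),\quad c>0,
\end{equation}
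such that $O=\sum_kO_k$ satisfies
\begin{equation}\label{eq:eigen}
\nu_u\big((O-f(u))^*(O-f(u))\big)=0\qquad\text{for all }|u|\le\rho .
\end{equation}
\end{prop}

The terms of diameter $r$ thus decay like $\exp(-cr^{3/2})$. The operator $O$ is not normal; it resembles the annihilation operator of an oscillator acting on coherent states. We build it one scale at a time. At each scale we cancel the low Taylor coefficients of the error, and give up a little of the radius to make the remaining ones small.

\begin{proof}
Put $p(r)=r^2/(1+r^2)$, and note that $0\le p'\le1$. Choose radii $2\rho=r_0>r_1>\cdots$, tending to $\rho$, with
\[
\delta_k:=p(r_k)-p(r_{k+1})=c_0\,2^{-k/4}.
\]
At step $k$ write $N=4^k$ and $\Psi(u)=\psi_u^{\otimes N}$, a vector on $B_k$ of norm $(1+|u|^2)^{N/2}$. Suppose that $O_0,\dots,O_{k-1}$ have been chosen, that they annihilate $\Psi(0)$, and that
\[
F(u)=\Big(f(u)-\sum_{l<k}O_l\Big)\Psi(u)
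\]
satisfies
\begin{equation}\label{eq:induction}
\norm{F(u)}\le a_k\norm{\Psi(u)},\qquad|u|\le r_k .
\end{equation}
For $k=0$ this holds with $a_0=\max_{|u|\le2\rho}|f|$. The function $F$ is holomorphic and $F(0)=0$. Write $F=\sum_{n\ge1}F_n$, with $F_n$ homogeneous of degree $n$. Cauchy's estimate on complex lines gives
\begin{equation}\label{eq:Cauchy}
\max_{|v|=1}\norm{F_n(v)}\le a_k(1+r^2)^{N/2}r^{-n},\qquad0<r\le r_k .
\end{equation}

\emph{The new term.} The component of $\Psi(u)$ in which exactly $n$ sites are not in $\ket0$ is $\binom Nn^{1/2}I_nu^{\otimes n}$. Here the $I_n$ are isometries, defined on the symmetric powers of $\mathbb{C}^q$, with mutually orthogonal ranges. Similarly $F_n(u)=T_nu^{\otimes n}$ for a linear map $T_n$ on the $n$th symmetric power. Let $M=\lfloor Np(r_k)\rfloor$ and set
\[
O_k=\sum_{n=1}^M\binom Nn^{-1/2}T_nI_n^* .
\]
Then $O_k\Psi(u)=\sum_{n=1}^MF_n(u)$, and in particular $O_k\Psi(0)=0$.

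\emph{Its norm.} The average of the projection on $v^{\otimes n}$ over the unit sphere is $1/d_n$ times the identity, where $d_n\le(N+1)^{q-1}$ is the dimension of the symmetric power. Hence $\norm{T_n}^2\le d_n\max_{|v|=1}\norm{F_n(v)}^2$. For $n\le M$ we may use \eqref{eq:Cauchy} with the radius $r$ for which $p(r)=n/N$. For this radius
\[
(1+r^2)^Nr^{-2n}=p(r)^{-n}(1-p(r))^{n-N}\le(N+1)\binom Nn ,
\]
because the $n$th term is the largest of the $N+1$ terms of the binomial distribution with mean $n$. So each summand of $O_k$ has squared norm at most $a_k^2(N+1)^q$. Since the ranges of the $I_n$ are orthogonal,
\begin{equation}\label{eq:normOk}
\norm{O_k}\le a_k(N+1)^{(q+1)/2}.
\end{equation}

\emph{The new error.} Let $0<s=|u|\le r_{k+1}$, and abbreviate $r=r_k$, $p=p(r)$, $\tilde p=p(s)$. Then $p-\tilde p\ge\delta_k$ and $1-s/r\ge\delta_k/2\rho$. From \eqref{eq:Cauchy} and $M+1\ge Np$,
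\[
\frac{\norm{\sum_{n>M}F_n(u)}}{\norm{\Psi(u)}}
\le\frac{a_k}{1-s/r}\left[\frac{1+r^2}{1+s^2}\Big(\frac{s^2}{r^2}\Big)^{p}\right]^{N/2}.
\]
The square bracket equals $(\tilde p/p)^p\big((1-\tilde p)/(1-p)\big)^{1-p}$. By Pinsker's inequality this is at most $e^{-2(p-\tilde p)^2}$. Tensoring with further copies of $\psi_u$ does not change the ratio on the left. Therefore \eqref{eq:induction} holds at the next step, with
\[
a_{k+1}=a_k\,\frac{2\rho}{\delta_k}\,e^{-N\delta_k^2},\qquad N\delta_k^2=c_0^2\,2^{3k/2}.
\]
It follows that $\log a_{k+1}\le C(k+1)^2-c_0^2\,2^{3k/2}$. Together with \eqref{eq:normOk} this gives \eqref{eq:Ok}. Letting $k\to\infty$ in \eqref{eq:induction} gives \eqref{eq:eigen}.
\end{proof}

\section{Dimers that Read the Field}\label{sec:dimers}

For each site $x$, each direction $j=1,2$ and each $l=1,\dots,m$ we add a dimer, with one orbital at $x$ and one at the next site in direction $j$. Let $b$ and $d$ annihilate its bonding and antibonding states, and put
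\begin{equation}
N_{x,j,l}=d^*d+bb^*,\qquad\mathcal{N}=\sum_{x,j,l}N_{x,j,l},\qquad
H^{\rm d}=\sum_{x,j,l}\frac l2\,N_{x,j,l}.
\end{equation}
This is a trivial band insulator, and $H^{\rm d}\ge\mathcal{N}/2$. A dimer with one electron has the two states $\ket0$ (bonding) and $\ket1$ (antibonding). The even operators $b^*d$ and $d^*b$ generate the matrices on this space, and those of different dimers commute. So any operator on singly occupied dimers is a charge conserving fermion operator; we let it vanish for other occupations.

Up to a multiple of its charge, a dimer in direction $j$ contributes $(b^*d+d^*b)/2$ to $X_j$ and nothing to the other component of $X$. For the rest of this section we fix $j$ and write $E$ for $E_j$. Under $\Delta H^{\rm d}$ and the field, each dimer is then a two-level system with Hamiltonian
\begin{equation}
h_l(E)=\Delta\,l\,\ket1\bra1+\frac E2\big(\ket0\bra1+\ket1\bra0\big).
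\end{equation}

One dimer per site would be enough to read a static field. When the field changes, the polarization lags behind it. Dimers with different gaps lag by different amounts, and we use $m$ of them to recover the instantaneous field.

\begin{lemma}\label{lem:dimers}
There are $\kappa>0$, holomorphic functions $U_1,\dots,U_m$ on the polydisc $D=\{y=(y_0,\dots,y_{m-1}):|y_n|<\kappa\}$, and a $1$-localized operator $O$ on the dimers of direction $j$, all depending only on $m$, with the following properties. Let $\nu^y$ be the product state in which every dimer of type $l$ is in the state $\ket0+U_l(y)\ket1$, normalized.
\begin{enumerate}
\item $\nu^y\big((O-y_0)^*(O-y_0)\big)=0$ for $y\in D$.
\item $U_l(y_0,0,\dots,0)=-y_0\big/\big(l+\sqrt{l^2+y_0^2}\,\big)$.
\item Let $E(t)=\EF(\eta t)$, where $\EF$ is real and smooth, has bounded derivatives, and satisfies $|\EF|<\kappa\Delta$. Put $y_n(t)=\Delta^{-n-1}\rmd^nE/\rmd t^n$. For small $\eta$ we have $y(t)\in D$, and in the state $\nu^{y(t)}$ each dimer evolves exactly under $h_l(E(t))+r_l(t)$. Here $r_l$ is self-adjoint, $\norm{r_l(t)}\le C\eta^m$, and $r_l$ vanishes on intervals where $E$ is constant.
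\item In the ground state representation of $H^{\rm d}$ the translates of $O$ satisfy $\sum_xO_x^*O_x\le\beta\sum_{x,l}N_{x,j,l}$, for some $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ray of $\ket0+u\ket1$ solves the Schr\"odinger equation for $h_l$ if and only if
\begin{equation}\label{eq:Riccati}
\rmi\partial u=lu+\frac{y_0}2(1-u^2),\qquad\partial=\Delta^{-1}\frac{\rmd}{\rmd t}.
\end{equation}
Note that $\partial y_n=y_{n+1}$. We solve \eqref{eq:Riccati} by the usual adiabatic expansion \cite{Nenciu}. Let $u^{(0)}$ be the function in item 2, which makes the right side vanish, and define
\[
\sqrt{l^2+y_0^2}\;u^{(n)}=\rmi\partial u^{(n-1)}+\frac{y_0}2\sum_{a=1}^{n-1}u^{(a)}u^{(n-a)}.
\]
Give $y_a$ the weight $a$. Then $u^{(n)}$ is a polynomial of weight $n$ in $y_1,\dots,y_n$, with coefficients holomorphic in $|y_0|<1$. Put $U_l=\sum_{n<m}u^{(n)}$. Item 2 follows.

The function $U_l$ satisfies \eqref{eq:Riccati} up to terms of weight at least $m$. These are $O(\eta^m)$, and they vanish where $E$ is constant. If $\phi$ is the normalized dimer vector, the same is therefore true of the component $\xi$ of $\rmi\dot\phi-h_l\phi$ orthogonal to $\phi$. Taking $r_l=\ket\xi\bra\phi+\ket\phi\bra\xi$ proves item 3.

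The recursion shows that $U_l(0)=0$ and
\[
\frac{\partial U_l}{\partial y_n}(0)=-\frac{\rmi^n}{2\,l^{\,n+1}} .
\]
Up to non-zero row and column factors this is a Vandermonde matrix in the distinct numbers $1/l$. By the inverse function theorem there is a holomorphic $f$, with $f(0)=0$, such that $f(U_1(y),\dots,U_m(y))=y_0$ for small $y$. The $m$ dimers labeled by $x$ form a space of dimension $q+1=2^m$. Their product vector has the form $\psi_u$, where the coordinates of $u$ are the $U_l$ and their products. Regard $f$ as a function of $u$ and apply proposition \ref{prop:eigen} with a small $\rho$. Then choose $\kappa<1$ so small that $f(U(y))=y_0$ and $|u|\le\rho$ on $D$. This proves item 1.

Finally, $O_k$ annihilates the ground state of the dimers labeled by $B_k$. So $O_k^*O_k\le\norm{O_k}^2\sum_{x\in B_k}\sum_lN_{x,j,l}$. The Schwarz inequality gives item 4 with $\beta=\big(\sum_k\norm{O_k}\big)\big(\sum_k4^k\norm{O_k}\big)$.
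\end{proof}

\section{Exact Transport at Finite Fields}\label{sec:proof}

Let $O_{x,j}$ be the translates of the operator of lemma \ref{lem:dimers} for direction $j$. They commute with the operators $K_{x,j}$ and $K^*_{x,j}$ of lemma \ref{lem:K}, which act on the original orbitals. The Hamiltonian promised in theorem \ref{thm:main} is
\begin{equation}\label{eq:W}
\begin{gathered}
W=H^{\rm d}+\sum_{x,j}V_{x,j},\\
V_{x,j}=4\beta K_{x,j}^*K_{x,j}-K_{x,j}^*O_{x,j}-O_{x,j}^*K_{x,j}.
\end{gathered}
\end{equation}
It is translation invariant, conserves charge and is of class $\alpha$. If $\Delta O_{x,j}$ is replaced by the number $E_j$, the last two terms of $\Delta V_{x,j}$ become the local form of Kato's counterterm. The first term protects the gap. We define $\omega_E$ as the product of $\omega$ with the states $\nu^y$, $y=(E_j/\Delta,0,\dots,0)$, for $j=1,2$.

\begin{proof}[Proof of theorem \ref{thm:main}]
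\emph{The gap.} Let $\Omega_0$ be the cyclic vector of $\omega_0$. It is annihilated by $K_{x,j}$ and by $O_{x,j}$, and hence by $V_{x,j}$. So $\omega_0(A^*[V_{x,j},A])=\langle A\Omega_0,V_{x,j}A\Omega_0\rangle$ for local $A$. Completing the square gives $V_{x,j}\ge-O_{x,j}^*O_{x,j}/4\beta$. By lemma \ref{lem:dimers}(4), the sum over $x$ and $j$ is at least $-\mathcal{N}/4$. Therefore
\[
\omega_0(A^*[H^\Delta,A])\ge\big\langle A\Omega_0,(\hat H+\Delta\mathcal{N}/4)A\Omega_0\big\rangle .
\]
The two operators on the right act on different tensor factors. Each has a simple ground state at zero, and their gaps are $g$ and $\Delta/4$. This proves item 1.

\emph{An exact solution.} Let $E(t)$ be either a constant in the disc, or $\EF(\eta t)$ for a ramp in the disc and small $\eta$. Let $\tilde\omega_t$ be the product of $\omega$ with the states $\nu^{y(t)}$ of lemma \ref{lem:dimers}(3), for both directions. Let $R(t)$ be the sum of the terms $r_l(t)$ over all dimers. We claim that for local $A$
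\begin{equation}\label{eq:solution}
\frac{\rmd}{\rmd t}\tilde\omega_t(A)=\tilde\omega_t\big(\rmi[H^\Delta+E(t)\cdot X+R(t),A]\big).
\end{equation}
Write $X=X^{\rm o}+X^{\rm d}$ for the contributions of the original orbitals and of the dimers. Then
\begin{align}
H^\Delta+E\cdot X+R={}&H+\sum_jE_j\Big(X_j^{\rm o}-\sum_xL_{x,j}\Big)\nonumber\\
&+\big(\Delta H^{\rm d}+E\cdot X^{\rm d}+R\big)+\sum_{x,j}G_{x,j},\label{eq:split}
\end{align}
where
\[
G_{x,j}=4\beta\Delta K_{x,j}^*K_{x,j}+K_{x,j}^*(E_j-\Delta O_{x,j})+(E_j-\Delta O_{x,j})^*K_{x,j}.
\]
The first line of \eqref{eq:split} acts on the original orbitals. It does not contribute to \eqref{eq:solution}, by the stationarity of $\omega$ and by \eqref{eq:K}. The bracket in the second line acts on the dimers, and gives the left side of \eqref{eq:solution} by lemma \ref{lem:dimers}(3). The cyclic vector of $\tilde\omega_t$ is annihilated by $K_{x,j}$, and also by $E_j(t)-\Delta O_{x,j}$ because of lemma \ref{lem:dimers}(1). So it is annihilated by the self-adjoint operator $G_{x,j}$, and $\tilde\omega_t([G_{x,j},A])=0$. This proves \eqref{eq:solution}.

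\emph{Stationarity and switching.} Let $\gamma^\Lambda_{s,t}$ be the evolution in a box for $H^\Delta$ and the field $E(t)$. By \eqref{eq:solution},
\[
\frac{\rmd}{\rmd s}\tilde\omega_s\big(\gamma^\Lambda_{s,t}(A)\big)
=\tilde\omega_s\big(\rmi[R(s)+H^\Delta-H^\Delta_\Lambda,\gamma^\Lambda_{s,t}(A)]\big).
\]
Each local piece of $H^\Delta-H^\Delta_\Lambda$ is either far from the origin or has a large diameter. By \eqref{eq:LR} and the decay of the pieces, their total contribution tends to zero as $\Lambda\uparrow\mathbb{Z}^2$, uniformly for $s$ between $0$ and $t$.

For a constant field $R=0$ and $\tilde\omega_s=\omega_E$, so integration over $s$ gives item 2. For a ramp, $\tilde\omega_0=\omega_0$ and $\tilde\omega_t=\omega_{\EF(1)}$ for $t\ge1/\eta$. Moreover $R(s)$ vanishes outside $[0,1/\eta]$. Integrating, and using \eqref{eq:LR} again, we get
\[
\big|\omega_{\EF(1)}(A)-\omega^\eta_t(A)\big|
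\le C\eta^{m-1}\sum_x\min\big(1,e^{vt-\mu'|x|^\alpha}\big)
\le C'\eta^{m-1}t^{2/\alpha}.
\]
Since $2/\alpha\le3$, this is item 4.

\emph{The current.} We compute the expectation of $\rmi[\,\cdot\,,X_i]$ for each term of $H^\Delta$ at the origin. The term $H_0$ gives zero by \eqref{eq:Bloch}. The current in a dimer is an imaginary antisymmetric matrix, and it has zero expectation because $U_l$ is real for a static field. The term $K^*K$ gives zero because $K\Omega=0$. In the two remaining terms the expectation factorizes. The commutator of $X_i$ with $O$ or $O^*$ is multiplied by $\omega(K^*)$ or $\omega(K)$, which vanish. Since $\Delta\,\omega_E(O_{0,j})=E_j$, what is left is
\[
\omega_E(J_i^\Delta)=-\sum_jE_j\,\omega(\rmi[L_{0,j},X_i])=\sum_j\sigma_{ij}E_j ,
\]
by \eqref{eq:Kubo}. This is item 3. The statement about $\alpha=1$ is proved in the next section.
\end{proof}

A decomposition like \eqref{eq:split}, into a solvable part and local terms that annihilate the state, is familiar from the theory of many-body scars \cite{SM,OM}. Here one Hamiltonian admits such a decomposition for every field in a disc.

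\section{Example: The Harper Model}\label{sec:harper}

Let $H$ be the second quantization of a one-body operator $h$ that commutes with the magnetic translations, has exponentially decaying hopping, and satisfies $|h|\ge g$. The Harper model at any flux, with the Fermi level in a gap, is an example. Let $P$ be the projection on $h<0$ and let $Q=1-P$. In place of the operators of lemma \ref{lem:K} we can take
\begin{equation}
K_{x,j}^*=\sum_\nu a^*(Q\delta_{x\nu})\,a(PX_jQ\delta_{x\nu}),
\end{equation}
where $\delta_{x\nu}$ runs over the orbitals at $x$. Since $a(Q\delta_{x\nu})\Omega=0$ we have $K_{x,j}\Omega=0$. The sum $X_j-\sum_xL_{x,j}$ is the second quantization of $PX_jP+QX_jQ$. This commutes with $P$, which gives \eqref{eq:K}. By the Combes-Thomas estimate, $P$ and $PX_jQ=[P,X_j]Q$ have exponentially decaying kernels. So $K_{x,j}$ is $1$-localized and $W$ is of class $1$. This completes the proof of theorem \ref{thm:main}.

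In this case \eqref{eq:Kubo} is the usual double commutator formula, and $2\pi\sigma$ is the Chern number of $P$, up to the choice of orientation \cite{BES}. The Harper model, coupled to dimers by an exponentially decaying interaction, thus has a Hall conductance that is exactly an integer multiple of $1/2\pi$ on a disc of fields.

The states $\omega_E$ are here Slater determinants. Their one-body projection is the direct sum of $P$ and a dimer projection, and it is analytic in $E$. We now show that no one-body Hamiltonian has such a family of stationary states.

\section{Breakdown at Zero Field in Non-interacting and Finite Systems}\label{sec:zero}

Let $\mathcal{S}$ be the algebra of bounded operators on $\ell^2(\mathbb{Z}^2;\mathbb{C}^n)$ whose iterated commutators with $X_1$ and $X_2$ are all bounded. Let $h\in\mathcal{S}$ be self-adjoint with $|h|\ge g>0$. No periodicity is assumed. The resolvents of $h$ and the projections $P$ and $Q$ belong to $\mathcal{S}$. Put $Z=X_1+\rmi X_2-(1+\rmi)/2$. The Chern number of $P$ is the index of the Fredholm operator $PZ|Z|^{-1}P$ on $\ran P$ \cite{BES,ASS}.

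Call a unit vector $e$ \emph{persistent} if, for $\varepsilon$ in some interval around $0$, there are orthogonal projections $\Pi(\varepsilon)$ that commute with $h+\varepsilon\,e\cdot X$, are norm continuous in $\varepsilon$, and satisfy $\Pi(0)=P$.

This setting includes the finite interacting systems of \cite{AK}. A matrix $H(\phi,k)$ that depends smoothly on two fluxes is the Fourier transform of a periodic element of $\mathcal{S}$. A gap above its lowest eigenvalues can be placed at zero by subtracting a scalar function. A bundle of Floquet states that deforms continuously out of the ground state bundle is then a family $\Pi(\varepsilon)$.

\begin{thm}\label{thm:zero}
If the Chern number of $P$ is not zero, the slopes $e_2/e_1$ of the persistent directions form a set of logarithmic capacity zero. In particular, almost no direction is persistent.
\end{thm}

The idea is to continue $\Pi$ to the complex field $\varepsilon(1,\rmi)$, where the Chern number appears as the index of an invertible operator. We first show that continuity forces analyticity. The indefinite forms used for this are standard in the theory of exponential dichotomies \cite{DK}.

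\begin{lemma}\label{lem:analytic}
If $e$ is persistent, then $\Pi(\varepsilon)$ is analytic, in norm, near $\varepsilon=0$.
\end{lemma}

\begin{proof}
We use the time scale $\tau=1/\varepsilon$, as in \cite{AK}. Put $Y=e\cdot X$ and $D_\tau=Y+\tau h$. For large real $\tau$ put $\Pi_\tau=\Pi(1/\tau)$ and $\Sigma_\tau=1-2\Pi_\tau$, and let $\Sigma_\infty=1-2P$. Since $\Sigma_\infty h+h\Sigma_\infty\ge2g$, there is $T$ such that $\Sigma_\tau h+h\Sigma_\tau\ge g$ for real $|\tau|\ge T$. Enlarge $T$ so that $Tg\ge\norm{[Y,\Sigma_\infty]}$.

Let $\tau=a+\rmi b$ with $|\tau|>2T$ and $b>0$. If $|a|\ge T$ put $\Sigma=\Sigma_a$. Otherwise $b\ge T$, and we put $\Sigma=\Sigma_\infty$. In both cases $\varphi_s=e^{-\rmi sD_\tau}\varphi$ satisfies
\begin{equation}\label{eq:Lyap}
\frac{\rmd}{\rmd s}\langle\varphi_s,\Sigma\varphi_s\rangle
=\big\langle\varphi_s,\big(\rmi[D_a,\Sigma]+b(\Sigma h+h\Sigma)\big)\varphi_s\big\rangle
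\ge bg\norm{\varphi_s}^2 .
\end{equation}
The same inequality holds for the adjoint group. Also $\norm{\varphi_s}\ge e^{-b\norm h|s|}\norm\varphi$. Thus, for $F=e^{-\rmi D_\tau}$, both $F^*\Sigma F-\Sigma$ and $F\Sigma F^*-\Sigma$ are bounded below by a positive constant. Neither $F$ nor $F^*$ can then have an approximate eigenvalue of modulus one. So the unit circle is free of spectrum.

Let $R(\tau)$ be the Riesz projection of $F$ for the unit disc. It is holomorphic, since $F$ is entire in $\tau$ by the Dyson series. Solutions that start at $\varphi\in\ran R$ decay as $s\to+\infty$, and those that start at $\psi\in\ker R$ decay as $s\to-\infty$. Integrating \eqref{eq:Lyap} gives
\begin{equation}\label{eq:cones}
\begin{split}
-\langle\varphi,\Sigma\varphi\rangle&\ge bg\int_0^\infty\norm{\varphi_s}^2\rmd s\ge\frac g{2\norm h}\norm\varphi^2,\\
\langle\psi,\Sigma\psi\rangle&\ge bg\int_{-\infty}^0\norm{\psi_s}^2\rmd s\ge\frac g{2\norm h}\norm\psi^2 .
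\end{split}
\end{equation}
The sum of the left sides is $\operatorname{Re}\langle\psi+\varphi,\Sigma(\psi-\varphi)\rangle$. Hence $\norm\varphi\le C\norm{\psi+\varphi}$, so $\norm{R(\tau)}\le C$ uniformly in $\tau$.

Next let $b\to0$, with $|a|>2T$. Put $\tilde\Pi=(1-\rmi)\Pi_a+\rmi\Pi_{a+b}$ and $\delta=\norm{\Pi_{a+b}-\Pi_a}$. Since $D_\tau=D_a+\rmi bh=D_{a+b}+(\rmi-1)bh$,
\[
[D_\tau,\tilde\Pi]=-(1+\rmi)\,b\,[h,\Pi_{a+b}-\Pi_a]=O(b\delta).
\]
For $\varphi\in\ran R$ the vector $\chi_s=(1-\tilde\Pi)\varphi_s$ solves the same equation as $\varphi_s$, up to a source of norm $O(b\delta)\norm{\varphi_s}$. So $\frac{\rmd}{\rmd s}\langle\chi_s,\Sigma\chi_s\rangle\ge-Cb\delta\norm{\varphi_s}^2$. Integrating over $s>0$ and using \eqref{eq:cones}, we find $\langle\chi_0,\Sigma\chi_0\rangle\le C\delta\norm\varphi^2$. As $\tilde\Pi=\Pi_a+O(\delta)$, this says that $\norm{(1-\Pi_a)\varphi}^2\le C\delta\norm\varphi^2$. In the same way, $\norm{\Pi_a\psi}^2\le C\delta\norm\psi^2$ for $\psi\in\ker R$. Therefore
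\[
R-\Pi_a=(1-\Pi_a)R-\Pi_a(1-R)=O(\sqrt\delta\,),
\]
which tends to zero locally uniformly in $a$.

For $b<0$ we reverse the sign of $s$ and argue in the same way. By Morera's theorem the two halves join to a bounded holomorphic function on $|\tau|>2T$, equal to $\Pi_\tau$ on the real axis. Its singularity at infinity is removable.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:zero}]
For persistent $e$ write $\Pi(\varepsilon)=\sum_k\varepsilon^kp_k$, with $p_0=P$. Comparing powers of $\varepsilon$ in matrix elements gives, for $k\ge1$,
\begin{equation}\label{eq:formal}
[h,p_k]+[e\cdot X,p_{k-1}]=0,\qquad p_k=\sum_{i=0}^kp_ip_{k-i}.
\end{equation}
The second equation fixes the diagonal blocks of $p_k$ and the first fixes the off-diagonal blocks. The result is Nenciu's recursion \cite{Nenciu},
\[
p_k=QS_kQ-PS_kP+\frac1{2\pi\rmi}\oint(h-z)^{-1}\big[[e\cdot X,p_{k-1}],P\big](h-z)^{-1}\rmd z .
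\]
Here $S_k=\sum_{i=1}^{k-1}p_ip_{k-i}$, and the contour encloses the negative spectrum of $h$. The recursion defines $p_k(e)\in\mathcal{S}$ for all $e\in\mathbb{C}^2$, as a homogeneous polynomial of degree $k$.

Suppose that the persistent slopes do not have capacity zero. There are then infinitely many of them, so the polynomial identities \eqref{eq:formal} hold for all $e\in\mathbb{C}^2$. By lemma \ref{lem:analytic}, each persistent slope belongs to one of the compact sets
\[
\{t\in[-M,M]:\ \norm{p_k(1,t)}\le M^k\text{ for all }k\ge1\},\qquad M=1,2,\dots
\]
One of these has positive capacity. The Bernstein-Walsh inequality \cite{Ransford} says that the modulus at a given point of a polynomial of degree at most $k$ is at most $C^k$ times its maximum on such a set. Applied to all matrix elements it gives $\norm{p_k(1,\rmi)}\le(CM)^k$. Hence
\[
\Pi^+(\varepsilon)=\sum_k\varepsilon^kp_k(1,\rmi)
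\]
converges for small $\varepsilon$. By \eqref{eq:formal} it is idempotent, and
\[
[Z,\Pi^+(\varepsilon)]=-\varepsilon^{-1}[h,\Pi^+(\varepsilon)-P].
\]
The right side is bounded and analytic, also at $\varepsilon=0$. So $\Pi^+$ preserves the domain $\mathcal{D}$ of $Z$, is continuous in $\varepsilon$ as an operator on $\mathcal{D}$ with the graph norm, and commutes with $Z+h/\varepsilon$. Let $S=\Pi^+P+(1-\Pi^+)Q$. It is close to $1$, both on $\mathcal{D}$ and on $\ell^2$, and $SP=\Pi^+S$. Consider the continuous family
\[
A(\varepsilon)=PS^{-1}ZSP:\ P\mathcal{D}\to\ran P .
\]

The inclusion of $\mathcal{D}$ in $\ell^2$ is compact. So adding a bounded operator on $\ell^2$ changes neither the Fredholm property of $A(\varepsilon)$ nor its index. Since $[|Z|,P]$ is bounded, $A(0)$ differs from $(PZ|Z|^{-1}P)(P|Z|P)$ by a bounded operator. The second factor is self-adjoint and strictly positive on $P\mathcal{D}$, and hence bijective. So for small $\varepsilon$ the operator $A(\varepsilon)$ is Fredholm, and its index is the Chern number.

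On the other hand, $hZ^{-1}$ is compact. Choose a small $\varepsilon\ne0$ such that $-\varepsilon$ is not one of its eigenvalues. Then $S^{-1}(Z+h/\varepsilon)S$ is a bijection from $\mathcal{D}$ to $\ell^2$ that commutes with $P$. Its restriction to $P\mathcal{D}$ is a bijection onto $\ran P$, and it differs from $A(\varepsilon)$ by a bounded operator. The index is therefore zero, contrary to the hypothesis.
\end{proof}

Remarks:
\begin{enumerate}
\item A convergent adiabatic series would define a family $\Pi(\varepsilon)$. So, outside the exceptional directions, the expansion of the state in powers of the field diverges for every non-interacting Chern insulator. The instability was argued for generic models in \cite{AK,CMC}. The theorem shows that tuning $h$ cannot remove it on any set of directions of positive capacity.
\item Exceptional directions do occur. Take the fully dimerized Rice-Mele cycle
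\[
h(k)=\begin{pmatrix}\cos k_2&\zeta\\ \bar\zeta&-\cos k_2\end{pmatrix},\qquad
\zeta=f(k_2)+f(-k_2)e^{\rmi k_1},
\]
where $f$ is smooth and periodic, positive on $(0,\pi)$ and zero on $[-\pi,0]$. Its Chern number is $\pm1$. At fixed $k_2$ the operator $h+\varepsilon X_1$ is a direct sum of $2\times2$ blocks. Their lower eigenprojections show that $e=(1,0)$ is persistent.
\end{enumerate}

\section{Conclusion}

For non-interacting electrons and for finite systems, breakdown at zero field follows from an index theorem. A stationary Hall state that survived on a disc of fields could be continued to a complex field, and there its Chern number would be the index of an invertible operator.

Infinitely many interacting electrons escape this argument. In infinite volume a short range interaction can read the field exactly from the polarization, and use it to cancel the tunneling. Every gapped, translation invariant Hall insulator therefore has an extension whose conductance keeps its Kubo value exactly up to a finite critical field, and is not analytic there. The possibility left open in \cite{AK} is realized. Whether it can be realized with interactions of finite range, and what lies on the other side of the transition, remain open.

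\end{document}
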